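\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EW}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CO}{\mathcal{C}_{\mathrm{O}}}
\newcommand{\CIO}{\mathcal{C}_{\mathrm{IO}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\title{Separation Rates for Testing Convex Hypotheses in $\R^d$\\ from a Single Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

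\begin{document}
\maketitle

\begin{abstract}
Blanchard, Carpentier and Gutzeit showed that testing whether a Gaussian mean lies in a convex subset of $\R^d$ can be almost as hard as estimating it: at variance $\frac1n$, the orthant requires a Euclidean separation of order at least $\ln(d)^{-3/2}\sqrt{d/n}$. We give a short, self-contained proof of this theorem with a better constant. Two priors are written down explicitly in terms of the Cauchy density, and one application of the residue theorem shows that they are indistinguishable. No moment problem is solved and no series is expanded. The same priors give the bound for inflated orthants, and hence all intermediate rates.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about deciding, from one observation
\begin{equation}\label{eq:model}
X=\mu+\frac{1}{\sqrt n}\,\epsilon,\qquad \epsilon\sim\mathcal N(0,I_d),
\end{equation}
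whether the mean $\mu$ lies in a given closed convex set $\C\subset\R^d$ or at Euclidean distance at least $\rho$ from it. The quantity of interest is the threshold $\rho^*(\C)$ above which this can be done with a prescribed total error probability; see Section~\ref{s:setting}.

For a single point, the threshold has order $d^{1/4}/\sqrt n$ \cite{Bar02,IS03}. For general $\C$, elementary arguments place it between the orders $1/\sqrt n$ and $\sqrt{d/n}$, the second being the cost of estimating $\mu$. The main result of Blanchard, Carpentier and Gutzeit \cite[Theorem 3.6]{BCG18} is that the orthant $\CO=(-\infty,0]^d$ reaches the upper end up to a logarithmic factor:
\begin{equation}\label{eq:main}
\frac{1}{\ln(d)^{3/2}}\sqrt{\frac dn}\ \lesssim\ \rho^*(\CO)\ \lesssim\ \sqrt{\frac dn}.
\end{equation}
By inflating the orthant, they also realise every intermediate rate up to logarithms.

The difficulty lies in the lower bound, which they prove by the moment matching method of \cite{LNS99,CL11}. That method has two parts. The first is to find two priors with about $\ln(d)$ common moments, one carried by the negative half-line and one with a heavy atom to the right of zero. In \cite{BCG18} these are imported from Juditsky and Nemirovski \cite{JN02}. The second is to convert common moments into closeness of the Gaussian mixtures, which \cite{BCG18} does with a power series and Stirling's formula. Hermite expansions shorten the second part \cite{CL11,WY20}, but the first is still needed. Later work on related problems keeps both parts. The priors come from duality with polynomial approximation in \cite{CDRV21,KMWB25}, and from cosines of equally spaced angles in the distribution testing bounds of Cheng, Kane and Zheng \cite{CKZ24}.

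Here both parts are replaced by the textbook residue computation
\begin{equation}\label{eq:cauchy}
\int_{\R}\frac{\cos t}{\pi(1+t^2)}\dx t=\frac1e,
\end{equation}
carried out with a Gaussian likelihood as an extra factor. The Cauchy density gives the null prior, the pole at $i$ gives the atom of the alternative prior, and the integral along the shifted contour bounds the total variation distance.

Several ideas are borrowed. The reduction to product priors is that of \cite{JN02,BCG18}. The cosine substitution is the one behind Chebyshev polynomials and the priors of \cite{CKZ24}. Oscillating perturbations of a heavy-tailed density are familiar from deconvolution \cite{Fan91}, and bounds on analytic functions were used for minimax lower bounds by Polyanskiy, Suresh and Wu \cite{PSW17}. To our knowledge, the pair of priors below and the identity \eqref{eq:key} that compares them are new.

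Section~\ref{s:orthant} states the result for the orthant and Section~\ref{s:inflated} its consequence for inflated orthants. Section~\ref{s:disc} relates the construction to moment matching. All proofs are in Section~\ref{s:proofs}, the main one in Section~\ref{p:orthant}. They use no result from the papers just cited.

\section{Setting}\label{s:setting}

Fix $d,n\in\mathbb N$ and $\eta\in(0,1)$, and let $\PR_\mu$ be the law of $X$ in \eqref{eq:model}. Throughout, $\C$ is a nonempty closed convex proper subset of $\R^d$, and $\Vert\cdot\Vert$ and $\dist$ are the Euclidean norm and distance. For $\rho>0$ put $\A_\rho=\{\mu\in\R^d:\dist(\mu,\C)\ge\rho\}$. The total error of a measurable test $\varphi:\R^d\to\{0,1\}$ in the problem
\[
H_0:\ \mu\in\C\qquad\text{vs.}\qquad H_\rho:\ \mu\in\A_\rho
\]
is
\[
\Err_\rho(\varphi)=\sup_{\mu\in\C}\PR_\mu(\varphi=1)+\sup_{\mu\in\A_\rho}\PR_\mu(\varphi=0),
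\]
and the minimax separation distance is
\[
\rho^*(\C)=\inf\{\rho>0:\ \Err_\rho(\varphi)\le\eta\text{ for some test }\varphi\}.
\]
Since $\Err_\rho(\varphi)$ is nonincreasing in $\rho$, we have $\rho^*(\C)\ge\rho$ whenever $\Err_\rho(\varphi)>\eta$ for all tests. The symbol $\lesssim$ hides positive constants depending only on $\eta$. We write $\Vert\cdot\Vert_1$ for the $L^1$ norm of a function, $\delta_x$ for the point mass at $x$, and $\phi(z)=(2\pi)^{-1/2}e^{-z^2/2}$ for $z\in\mathbb C$.

\section{The General Range and the Orthant}\label{s:orthant}

We first record the elementary bounds, which appear with other constants in \cite[Section 3]{BCG18}.

\begin{prop}\label{prop:range}
For every $\C$,
\[
\frac{1-\eta}{\sqrt n}\ \le\ \rho^*(\C)\ \le\ \sqrt{\frac{8d}{\eta n}}.
\]
\end{prop}

The main theorem says that the upper bound cannot be improved by more than a logarithmic factor.

\begin{thm}\label{thm:orthant}
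Let $\CO=(-\infty,0]^d$ and let $m\ge2$ be a real number with
\begin{equation}\label{eq:cond}
\frac4d+\frac d2\,e^{-0.3m}<1-\eta .
\end{equation}
Then
\[
\rho^*(\CO)\ \ge\ \frac16\,\frac1{m^{3/2}}\sqrt{\frac dn}.
\]
\end{thm}

\begin{remark}\label{rem:compare}
Theorem 3.6 of \cite{BCG18} is this bound with $\frac1{28}$ in place of $\frac16$, for $d\ge42$, $\eta\in(0,\frac89)$ and $m$ equal to
\[
M_\eta=\max\left(32,\left\lceil\frac{2}{1-\ln 2}\ln(d)+1+\frac{2}{1-\ln 2}\ln\left(\frac{1.8}{\frac89-\eta}\right)\right\rceil\right).
\]
These parameters satisfy \eqref{eq:cond}. Indeed $\frac4d<\frac19$, and $0.3\cdot\frac2{1-\ln2}>1$ gives $d\,e^{-0.3M_\eta}<\frac89-\eta$. So Theorem~\ref{thm:orthant} contains their bound, and with Proposition~\ref{prop:range} it gives \eqref{eq:main}.
\end{remark}

\begin{remark}
The restriction $\eta<\frac89$ is not needed. For any $\eta\in(0,1)$ and $d\ge8/(1-\eta)$, condition \eqref{eq:cond} holds with $m=4\ln(d/(1-\eta))$.
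\end{remark}

\section{Inflated Orthants and Intermediate Rates}\label{s:inflated}

Rounding off the orthant makes the problem easier, and the priors used for Theorem~\ref{thm:orthant} show by how much.

\begin{thm}\label{thm:inflated}
Let $R>0$, $d\ge2$ and $\CIO=\{x\in\R^d:\dist(x,\CO)\le R\}$. Suppose that $m\ge2$ satisfies \eqref{eq:cond} with $d-1$ in place of $d$, and put $r=\frac16m^{-3/2}\sqrt{(d-1)/n}$. Then
\[
\frac13\min\left(\frac{r^2}{R},\,r\right)\ \le\ \rho^*(\CIO)\ \le\ \frac4\eta\left(\frac1{\sqrt n}+\frac{d}{2nR}\right).
\]
\end{thm}

\begin{remark}
For $d\ge43$ and $\eta<\frac89$, Theorem 4.5 of \cite{BCG18} gives the lower bound
\[
\frac1{12}\min\left(\frac{(d-1)s^2}{R},\sqrt{3(d-1)}\,s\right),\qquad s=\frac{\sqrt3}{28}\,\frac{1}{M_\eta^{3/2}\sqrt n},
\]
with $M_\eta$ evaluated at $d-1$. This follows from Theorem~\ref{thm:inflated} with $m=M_\eta$, since then $r\ge\sqrt{d-1}\,s$. Taking Proposition~\ref{prop:range} into account, $\rho^*(\CIO)$ has order
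\[
\max\left(\frac1{\sqrt n},\ \min\left(\sqrt{\frac dn},\frac d{nR}\right)\right)
\]
up to powers of $\ln(d)$. As $R$ varies, this covers the whole range from $1/\sqrt n$ to $\sqrt{d/n}$.
\end{remark}

\section{Discussion}\label{s:disc}

The proof rests on the function $h(z)=\sqrt m\,(\cos(z/m)-1)$, which does three things. It maps the real line into the null hypothesis $(-\infty,0]$. It maps the pole $i$ of the Cauchy density to a positive number of order $m^{-3/2}$, which is the source of the exponent in \eqref{eq:main}. Finally, its imaginary part has size only about $\sqrt m$ on the line $\Imag z=m$, so that on this line the decay of $e^{iz}$ beats the growth of the Gaussian likelihood.

Our priors do have common moments, although the proof never uses this. For $0\le a\le1$, the Cauchy characteristic function gives
\[
\int_\R\frac{\cos(at)\cos t}{\pi(1+t^2)}\dx t=\frac{\cosh a}{e}=\frac{\cos(ai)}{e}.
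\]
For integers $0\le j\le m$, the power $h(t)^j$ is a linear combination of such functions $\cos(at)$, so the two priors have the same $j$-th moment. They can thus be seen as a closed-form counterpart of those in \cite{JN02}. The Cauchy weight is what makes the atom heavy. With $m$ equally spaced angles, as in \cite{CKZ24}, the outermost atom has mass $1/m$ rather than $1/e$, which would cost another factor $\sqrt{\ln(d)}$ here.

We do not address the logarithmic gap in \eqref{eq:main}. Nor do we revisit the separate results of \cite{BCG18} on balls and on general $R$-rounded sets.

\section{Proofs}\label{s:proofs}

\subsection{Preparation: Lower Bounds from Two Priors}

We use the standard Bayesian reduction. Let $\Pi_0,\Pi_1$ be probability measures on $\R^d$ with $\Pi_0(\C)=1$, and let $f_j$ be the density of $X$ when $\mu\sim\Pi_j$. For any test $\varphi$, the two suprema in $\Err_\rho(\varphi)$ are at least $\int\varphi f_0$ and $\int(1-\varphi)f_1-\Pi_1(\R^d\setminus\A_\rho)$, respectively. Hence
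\begin{equation}\label{eq:lecam}
\Err_\rho(\varphi)\ \ge\ 1-\tfrac12\Vert f_0-f_1\Vert_1-\Pi_1(\R^d\setminus\A_\rho).
\end{equation}

\subsection{Proofs for Section \ref{s:orthant}}

\subsubsection{Proof of Theorem \ref{thm:orthant}}\label{p:orthant}

\begin{proof}
Multiplying $X$ by $\sqrt n$ leaves $\CO$ unchanged, so we may take $n=1$.

\begin{enumerate}
\item \emph{The priors.} Put
\[
k(z)=\frac1{\pi(1+z^2)},\qquad h(z)=\sqrt m\left(\cos\frac zm-1\right).
\]
Then $h\le0$ on $\R$, while
\[
u:=h(i)=\sqrt m\left(\cosh\frac1m-1\right)\ge\frac1{2m^{3/2}}.
\]
Writing $h_*$ for the image of a measure on $\R$ under $h$, define
\[
\nu_0=h_*\big[k(t)\dx t\big],\qquad \nu_1=h_*\big[(1-\cos t)\,k(t)\dx t\big]+e^{-1}\delta_u .
\]
By \eqref{eq:cauchy}, both are probability measures. The first is carried by $(-\infty,0]$, and so is the second apart from its atom at $u$.

\item \emph{The total variation distance.} Let $p_j(x)=\int\phi(x-y)\,\nu_j(\mathrm dy)$. For $x\in\R$, set
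\[
F_x(z)=\phi(x-h(z))\,e^{iz}\,k(z),
\]
so that, by the definition of the priors,
\[
p_0(x)-p_1(x)=\Real\int_\R F_x(t)\dx t-e^{-1}\phi(x-u).
\]
On the strip $0\le\Imag z\le m$ we have $(\Imag h(z))^2\le m\sinh^2(1)\le1.4\,m$. Since $|\phi(a+ib)|=\phi(a)e^{b^2/2}$ for real $a,b$, it follows that on this strip
\begin{equation}\label{eq:strip}
|F_x(z)|\ \le\ \phi(x-\Real h(z))\;e^{0.7m-\Imag z}\;|k(z)|.
\end{equation}
In particular $F_x(z)=O(|z|^{-2})$ there as $|z|\to\infty$. The only singularity of $F_x$ in the strip is the simple pole at $i$, with residue $e^{-1}\phi(x-u)/(2\pi i)$. When we move the line of integration to $\Imag z=m$, this residue cancels the contribution of the atom:
\begin{equation}\label{eq:key}
p_0(x)-p_1(x)=\Real\int_\R F_x(t+im)\dx t .
\end{equation}
Moreover $|1+(t+im)^2|\ge t^2+m^2-1\ge t^2+1$, so $|k(t+im)|\le k(t)$. Inserting \eqref{eq:strip} into \eqref{eq:key} and integrating over $x$ first, we obtain
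\begin{equation}\label{eq:tv}
\Vert p_0-p_1\Vert_1\ \le\ e^{-0.3m}\int_\R k(t)\dx t\ =\ e^{-0.3m}.
\end{equation}

\item \emph{Passage to dimension $d$.} Take $\Pi_j=\nu_j^{\otimes d}$, so that $\Pi_0(\CO)=1$ and $f_j=p_j^{\otimes d}$. Exchanging one factor at a time, \eqref{eq:tv} gives $\Vert f_0-f_1\Vert_1\le d\,e^{-0.3m}$.

Under $\Pi_1$ we have $\dist(\mu,\CO)=u\sqrt N$, where $N\sim\mathrm{Bin}(d,1/e)$ counts the coordinates equal to $u$. As $\frac1e-\frac19>\frac14$, Chebyshev's inequality yields
\[
\Pi_1\left(N<\frac d9\right)\le\frac{d/4}{(d/4)^2}=\frac4d .
\]
So for $\rho=\frac16m^{-3/2}\sqrt d\le u\sqrt{d/9}$, every test satisfies
\[
\Err_\rho(\varphi)\ \ge\ 1-\frac d2\,e^{-0.3m}-\frac4d\ >\ \eta
\]
by \eqref{eq:lecam} and \eqref{eq:cond}.\qedhere
\end{enumerate}
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:range}}

\begin{proof}
\emph{Lower bound.} Let $c$ be the projection onto $\C$ of a point $x\notin\C$, and let $w=(x-c)/\Vert x-c\Vert$. Then $c+\rho w\in\A_\rho$. For the point masses at $c$ and $c+\rho w$, we have $\frac12\Vert f_0-f_1\Vert_1=\PR(|\epsilon_1|\le\sqrt n\rho/2)<\sqrt n\rho$. Apply \eqref{eq:lecam} with $\rho=(1-\eta)/\sqrt n$.

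\emph{Upper bound.} Let $\tau=\sqrt{2d/(\eta n)}$ and $\rho=2\tau$, and reject when $\dist(X,\C)>\tau$. An error of either kind forces $\Vert X-\mu\Vert\ge\tau$. By Markov's inequality, this has probability at most $d/(n\tau^2)=\eta/2$.
\end{proof}

\subsection{Proof for Section \ref{s:inflated}}

\begin{proof}[Proof of Theorem \ref{thm:inflated}]
\emph{Lower bound.} Multiplying $X$ by $\sqrt n$ multiplies $\rho^*$, $r$ and $R$ by $\sqrt n$, so we may take $n=1$. As in \cite{BCG18}, we fix the last coordinate at $R$ and use $\Pi_j=\nu_j^{\otimes(d-1)}\otimes\delta_R$. Then $\Pi_0(\CIO)=1$. By Step 3 of Section~\ref{p:orthant} in dimension $d-1$, we have $\Vert f_0-f_1\Vert_1\le(d-1)e^{-0.3m}$, and $\dist(\mu,\CO)^2\ge R^2+r^2$ with $\Pi_1$-probability at least $1-4/(d-1)$. On this event,
\[
\dist(\mu,\CIO)\ \ge\ \sqrt{R^2+r^2}-R\ \ge\ \frac{r^2}{2R+r}\ \ge\ \frac13\min\left(\frac{r^2}R,\,r\right),
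\]
and \eqref{eq:lecam} gives the claim.

\emph{Upper bound.} Put $\xi=X-\mu$, $T=\dist(X,\CIO)$ and $a=\frac1{\sqrt n}+\frac d{2nR}$, and reject when $T>2a/\eta$. If $\mu\in\CIO$, write $\mu=c+v$ with $c\in\CO$ and $\Vert v\Vert\le R$. The closed ball with centre $c$ and radius $R$ lies in $\CIO$, and $y-R\le(y^2-R^2)/(2R)$ for all real $y$. Therefore
\[
T\ \le\ \max\big(\Vert v+\xi\Vert-R,\,0\big)\ \le\ \frac{|\langle v,\xi\rangle|}{R}+\frac{\Vert\xi\Vert^2}{2R}.
\]
Thus $\EW T\le a$, and the type-I error is at most $\eta/2$ by Markov's inequality.

Now let $\mu\in\A_\rho$ with $\rho=4a/\eta$, and let $w$ be the unit vector pointing from the projection of $\mu$ onto $\CIO$ towards $\mu$. By convexity, $T\ge\rho+\langle w,\xi\rangle$, so acceptance forces $|\langle w,\xi\rangle|\ge2a/\eta$. Since $\EW|\langle w,\xi\rangle|\le1/\sqrt n\le a$, the type-II error is also at most $\eta/2$.
\end{proof}

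\end{document}
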